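\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{rem}[prop]{Remark}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\e}{\varepsilon}
\allowdisplaybreaks

\title[Sharp H\"older estimates]{Sharp interior H\"older estimates for the linearized Monge-Amp\`ere equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{35B65, 35J96, 35J70.}
\keywords{linearized Monge-Amp\`ere equation, optimal H\"older exponent, Legendre transform, Bochner identity}

\begin{document}

\begin{abstract}
We consider the linearized Monge-Amp\`ere equation with right-hand side $\div F+f$, assuming only $\lambda\le\det D^2\phi\le\Lambda$. In every dimension we find the exact range of $q$ and $r$ for which $F\in L^q$ and $f\in L^r$ give an interior H\"older estimate. We also express the optimal H\"older exponent through those of Caffarelli's $C^{1,\alpha}$ estimate and of the Caffarelli-Guti\'errez estimate. In the plane the answer is explicit, endpoint included. In higher dimensions the critical value of $q$ is comparable to $\sqrt{\Lambda/\lambda}$. Solutions of the homogeneous equation satisfy a $C^{1/4}$ estimate in dimension three for all $\Lambda/\lambda$, and no such universal exponent exists from dimension four on. The main tool is a Euclidean $L^2$ gradient estimate, proved in Legendre coordinates.
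\end{abstract}

\maketitle

\section{Introduction}

This paper is about the interior H\"older continuity of weak solutions $u\in W^{1,2}_{loc}(\Omega)$ of
\begin{equation}\label{eq:main}
Lu:=\div(\Phi Du)=\Phi^{ij}D_{ij}u=\div F+f .
\end{equation}
Here $\Omega\subset\R^n$, $n\ge2$, is a bounded convex domain, and $\Phi$ is the cofactor matrix of the Hessian of a convex function $\phi\in C^2(\Omega)$ with
\begin{equation}\label{eq:det}
0<\lambda\le\det D^2\phi\le\Lambda .
\end{equation}
We write $K=\Lambda/\lambda$. Condition \eqref{eq:det} gives no control on the ellipticity ratio of $L$.

For $F=0$ and $f=0$, the H\"older estimate is due to Caffarelli and Guti\'errez \cite{CG}. Right-hand sides in divergence form occur in the semigeostrophic and singular Abreu equations. They were treated by Loeper \cite{Lo} for $K$ close to $1$, and by Le \cite{Le} for $n=2$ and bounded $F$. L.~Wang \cite[Theorem 1.1]{W} used the partial Legendre transform to prove the planar estimate for $F\in L^\infty$ and $f\in L^r$, $r>1$. For general $n$ he assumed $(D^2\phi)^{1/2}F\in L^q$ with $q>n$ \cite[Theorem 1.5]{W}; see \cite{CWZ,GL,LeBook} for related results. The strongest result known to us for $n\ge3$ is that of Cui, Gu, Le, Wang and Zhou \cite{CGLWZ}. They obtain interior and global estimates, with some small exponent, when $F$ is bounded or lies in $L^q$ for a sufficiently large $q=q(n,\lambda,\Lambda)$.

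For the Laplacian, the right conditions are $q>n$ and $r>n/2$, and the exponent is $\min\{1-n/q,\,2-n/r\}$ when this is less than one. Our aim is to find what replaces these numbers under \eqref{eq:det}.

Since $L$ is affine invariant, a normalization is needed. We call $(\Omega,\phi)$ \emph{normalized} if $B_1\subset\Omega\subset B_n$, $\phi\in C^2(\Omega)\cap C(\overline\Omega)$ is convex, $\phi=0$ on $\partial\Omega$, and \eqref{eq:det} holds. Every compactly contained section can be brought to this form. Given $p\in(0,\infty]$, $q,r\in[1,\infty]$ and $\gamma\in(0,1)$, we say that the estimate
\begin{equation}\label{eq:est}
\|u\|_{C^\gamma(\Omega')}\le C\left(\|u\|_{L^p(\Omega)}+\|F\|_{L^q(\Omega)}+\|f\|_{L^r(\Omega)}\right)
\end{equation}
\emph{holds} if it is true for all normalized pairs, all $\Omega'\Subset\Omega$ and all solutions of \eqref{eq:main}, with $C$ depending only on $n,\lambda,\Lambda,p,q,r,\gamma$ and $\operatorname{dist}(\Omega',\partial\Omega)$. In dimension two the answer is complete.

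\begin{thm}\label{thm:2d}
Let $n=2$ and
\[
\kappa=\kappa(K):=\frac{\pi}{2\arctan (K^{-1/4})}\in[2,\infty).
\]
Then \eqref{eq:est} holds if and only if
\[
\gamma\le\min\left\{\frac{1-\kappa/q}{\kappa-1},\ \frac{\kappa}{\kappa-1}\Big(1-\frac1r\Big)\right\}.
\]
In particular, it holds for some $\gamma>0$ exactly when $q>\kappa$ and $r>1$.
\end{thm}

The proof uses the best $C^{1,\alpha}$ exponent for planar solutions of \eqref{eq:det}, which is $1/(\kappa-1)$ by Proposition \ref{prop:plane}. Lu, Yan, Yu and Zhou \cite{LYYZ} recently found the sharp integrability of $D^2\phi$ in the plane. A weak $L^P$ bound for $D^2\phi$ implies $D\phi\in C^{(P-1)/(P+1)}$, and together with \cite[Theorem 1.5]{W} it gives H\"older continuity for $q>2P/(P-1)$. We therefore claim no priority for Proposition \ref{prop:plane} or for the bare sufficiency of $q>\kappa$, although our proofs do not use \cite{LYYZ}. The point of Theorem \ref{thm:2d} is the exact exponent and the necessity.

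To state the result in all dimensions, call $\alpha\in(0,1]$, respectively $\beta\in(0,1]$, \emph{admissible} if
\[
[D\phi]_{C^\alpha(\Omega')}\le C,\qquad\text{respectively}\qquad [w]_{C^\beta(\Omega')}\le C\|w\|_{L^\infty(\Omega)}\ \text{ whenever }Lw=0,
\]
uniformly over normalized pairs in the above sense. Let $\alpha_*$ and $\beta_*$ be the suprema of the admissible exponents. They depend only on $n$ and $K$, and they are positive by \cite{C3} and \cite{CG}.

\begin{thm}\label{thm:all}
Let $n\ge2$, and put
\[
q_*:=\frac{n(1+\alpha_*)}{2\alpha_*},\qquad
\gamma_*:=\min\left\{\beta_*,\ \alpha_*\Big(1-\frac{q_*}{q}\Big),\ (1+\alpha_*)\Big(1-\frac n{2r}\Big)\right\}.
\]
Then \eqref{eq:est} holds for $0<\gamma<\gamma_*$ and fails for $\gamma>\gamma_*$. In particular, it holds for some $\gamma>0$ if and only if $q>q_*$ and $r>n/2$.
\end{thm}

Behind this is an equivalence for each single potential (Propositions \ref{prop:suff} and \ref{prop:nec}). For $\gamma<\beta_*$, the estimate from $F\in L^q$ to $u\in C^\gamma$ amounts to $\phi\in C^{1,\alpha}$ with $1+\gamma=(1+\alpha)(1-\frac n{2q})$. Higher integrability of $D^2\phi$ plays no role. The next theorem gives the size of the exponents in Theorem \ref{thm:all}.

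\begin{thm}\label{thm:high}
Let $n\ge3$.
\begin{enumerate}
\item $c_nK^{-1/2}\le\alpha_*\le C_nK^{-1/2}$, so that $q_*$ is comparable to $K^{1/2}$. Moreover, $q_*\ge n\kappa(K)/2$, which exceeds $n$ whenever $K>1$.
\item If $n=3$, then $\beta=1/4$ is admissible for every $K$.
\item If $n=3$, then $\limsup_{K\to\infty}\beta_*\le1/2$. If $n\ge4$, then $\beta_*\le CK^{-1/8}$.
\end{enumerate}
\end{thm}

\begin{rem}
\begin{enumerate}
\item In dimension three, with bounded $F$ and $f$, the optimal H\"older exponent is thus comparable to $K^{-1/2}$, and it equals $\alpha_*$ for large $K$.
\item Wang and Zhou \cite{WZ} proved a $C^{1,\alpha}$ estimate for $Lw=0$ in the plane. By Theorem \ref{thm:high}(3), even a Lipschitz estimate is false for $n\ge3$ and large $K$.
\item For $n\ge3$ we do not obtain closed formulas for $\alpha_*$ and $\beta_*$, and we do not decide the endpoint $\gamma=\gamma_*$. We also do not know whether $\beta_*\ge\alpha_*$ always.
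\end{enumerate}
\end{rem}

That the $C^{1,\alpha}$ estimate makes the contribution of $F$ decay on small sections was already used in \cite{CGLWZ}. There the gradient of the Green's function is estimated through the energy and $\Delta\phi$. We use instead a bound for the Euclidean gradient in $L^2$ (Lemma \ref{lem:key}), which comes from a Bochner-Reilly identity in the variable $y=D\phi(x)$. Such identities, and the comparison with a Neumann problem in Section \ref{sec:3d}, are familiar from Brunn-Minkowski theory \cite{KM,SvH}. Our examples have the anisotropic homogeneity introduced by X.-J.~Wang \cite{XJW}.

Section \ref{sec:est} contains the gradient estimate and the proof of Theorem \ref{thm:all}. Theorem \ref{thm:2d} is proved in Section \ref{sec:2d}, and Theorem \ref{thm:high} in Section \ref{sec:hd}.

\section{Estimates for linearized Monge-Amp\`ere equations}\label{sec:est}

Unless stated otherwise, $c$ and $C$ depend only on $n,\lambda,\Lambda$, the exponents, and the distances between the domains involved. We put $J=\det D^2\phi$ and $\E(u)=\int\Phi Du\cdot Du$.

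\subsection{Sections and rescaling}\label{sec:prelim}
Let $S(x,h)=\{y:\phi(y)<\phi(x)+D\phi(x)\cdot(y-x)+h\}$. We use the following facts from Caffarelli's theory \cite{C1,C2,C3}; see \cite{Fi,LeBook}. Let $(\Omega,\phi)$ be normalized and $\Omega'\Subset\Omega$. There are $\e_0,h_0\in(0,1)$ such that, for $x\in\Omega'$ and $h\le h_0$,
\[
B_{ch}(x)\subset S(x,h)\subset B_{Ch^{\e_0}}(x)\Subset\Omega,
\]
and there is a positive symmetric matrix $T=T_{x,h}$ with
\[
x+TB_2\subset S(x,h)\subset x+TB_C,\qquad ch\le\hat h:=(\det T)^{2/n}\le Ch.
\]
Set $E(x,h)=x+TB_1$ and $\frac12E(x,h)=x+TB_{1/2}$. Let $\rho=\rho(x,h)$ be the least eigenvalue of $T$, so that $ch\le\rho\le Ch^{1/2}$. The \emph{rescaled potential}
\[
\hat\phi(z)=\hat h^{-1}\big[\phi(x+Tz)-\phi(x)-D\phi(x)\cdot Tz\big]
\]
satisfies \eqref{eq:det} in $B_2$, and for $z,z'\in\overline B_1$,
\begin{equation}\label{eq:hat}
\|\hat\phi\|_{C^{1,\e_0}(\overline B_1)}\le C,\qquad \hat\phi(z')-\hat\phi(z)-D\hat\phi(z)\cdot(z'-z)\ge c|z'-z|^{1/\e_0}.
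\end{equation}
Consequently there is $\mu\in(0,1)$ such that
\begin{equation}\label{eq:nest}
y\in\tfrac12E(x,h)\quad\Longrightarrow\quad S(y,\mu h)\subset y+TB_{1/2}\subset E(x,h).
\end{equation}
Both $\Delta\hat\phi$ and $\tr\hat\Phi$ are at most $\det(I+D^2\hat\phi)$, the Jacobian of the injective map $z+D\hat\phi(z)$. Hence
\begin{equation}\label{eq:mass}
\int_{B_1}\big(\Delta\hat\phi+\tr\hat\Phi\big)\le C.
\end{equation}
Under this rescaling the data of \eqref{eq:main} become $\hat hT^{-1}F$ and $\hat hf$.

The bound $\rho(x,h)\ge ch^{1/(1+\alpha)}$ for small $h$ says that $\phi$ separates from its tangent plane at $x$ by at most $C|y-x|^{1+\alpha}$. So, up to shrinking the domain, a uniform bound of this kind is equivalent to a bound for $[D\phi]_{C^\alpha}$.

\begin{lem}\label{lem:CG}
Let $\beta$ be admissible, $p>0$, and $U\Subset U'\subset B_1$. If $w$ solves the homogeneous equation in $U'$ for a rescaled potential, then $\|w\|_{C^\beta(U)}\le C\|w\|_{L^p(U')}$.
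\end{lem}

\begin{proof}
By \eqref{eq:hat}, a point $z$ at distance $d$ from $\partial U'$ is the center of a section of height $cd^{1/\e_0}$ contained in $B_{d/2}(z)$. Normalizing it gives $[w]_{C^\beta(B_{cd^m}(z))}\le Cd^{-m}\sup_{B_{d/2}(z)}|w|$ for some $m$. Now interpolate the supremum between this seminorm and the $L^p$ norm, and absorb as in \cite[p.~75]{HL}.
\end{proof}

We will need two standard approximations.

(A1) A $C^2$ potential is locally the $C^2$ limit of its mollifications, which satisfy \eqref{eq:det} with $\lambda/2$ and $2\Lambda$. The solutions of the corresponding Dirichlet problems converge in $W^{1,2}$. So an estimate whose exponent does not depend on $K$ need only be proved for smooth potentials.

(A2) Let $\varphi$ be an Aleksandrov solution of \eqref{eq:det} in $\R^n$ with bounded sublevel sets. Mollify the density and solve the Dirichlet problem in a sublevel set. This gives smooth solutions of \eqref{eq:det} converging to $\varphi$ uniformly, and in $C^2_{loc}$ where the density is locally constant. In particular, $D\varphi\in C^\alpha_{loc}$ for every admissible $\alpha$.

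\subsection{A Euclidean gradient estimate}
Expanding the divergence shows that, for every smooth vector field $W(y)$ and function $\omega(y)$,
\begin{multline}\label{eq:bochner}
\div\Big[\omega\big((W\cdot D)W-W\div W\big)-(W\cdot D\omega)W\Big]\\
=\omega\big(\tr (DW)^2-(\div W)^2\big)-2(W\cdot D\omega)\div W-D^2\omega(W,W).
\end{multline}
Given a function $v(x)$, we regard $V=Dv(x)$ as a vector field in the variable $y=D\phi(x)$. Then $D_yV=D^2v\,(D^2\phi)^{-1}$ is similar to a symmetric matrix, so
\begin{equation}\label{eq:Q}
\div_yV=\frac{Lv}{J},\qquad Q(v):=\tr(D_yV)^2\ge0 .
\end{equation}

\begin{lem}\label{lem:key}
Let $\phi\in C^\infty(\overline B_1)$ be convex, with $J\ge\lambda$ and $|D\phi|\le M$. If $v\in C^\infty(\overline B_1)$ vanishes on $\partial B_1$ and $|Lv|\le1$, then
\[
\|v\|_{L^\infty(B_1)}+\|Dv\|_{L^2(B_1)}\le C(n,\lambda,M).
\]
\end{lem}

\begin{proof}
Since $L|x|^2=2\tr\Phi\ge2n\lambda^{(n-1)/n}$, the maximum principle gives $|v|\le C(1-|x|^2)$. In particular $|v_\nu|\le C$ on $\partial B_1$.

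Apply \eqref{eq:bochner} with $W=V$ and $\omega=M^2-|y|^2\ge0$, and call $X$ the field in square brackets. As $\Phi$ is divergence free, $\int_{B_1}J\div_yX\,dx=\int_{\partial B_1}X\cdot\Phi\nu$. Using \eqref{eq:Q}, we get
\begin{equation}\label{eq:key1}
2\int_{B_1}J|Dv|^2\le M^2\int_{B_1}\frac{(Lv)^2}{J}+4M\int_{B_1}|Dv||Lv|+\int_{\partial B_1}X\cdot\Phi\nu .
\end{equation}
On $\partial B_1$ we have $V=v_\nu\nu$. Put $G=(D^2\phi)^{-1}$ and $P=(G\nu\cdot\nu)G-G\nu\otimes G\nu$. Then
\[
X\cdot\Phi\nu=-\omega Jv_\nu\tr(PD^2v)+2v_\nu^2(\nu\cdot D\phi)\,\Phi\nu\cdot\nu .
\]
We have $P\nu=0$, and $P\ge0$ by the Cauchy-Schwarz inequality. Since $v=0$ on the unit sphere, $D^2v$ equals $v_\nu I$ on its tangent space. The first term is therefore $-\omega Jv_\nu^2\tr P\le0$. It follows, as in \eqref{eq:mass}, that
\[
\int_{\partial B_1}X\cdot\Phi\nu\le C\int_{\partial B_1}\Phi x\cdot\nu=C\int_{B_1}\tr\Phi\le C.
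\]
Inserting this in \eqref{eq:key1} and using $J\ge\lambda$ proves the lemma.
\end{proof}

\begin{cor}\label{cor:dual}
Let $E=E(x,h)$, $F\in L^2(E)$, and $f\in L^r(E)$ with $r>n/2$. If $z\in W_0^{1,2}(E)$ solves \eqref{eq:main} in $E$, then
\[
\fint_E|z|\le C\,\frac h\rho\Big(\fint_E|F|^2\Big)^{1/2}+Ch\fint_E|f| .
\]
\end{cor}

\begin{proof}
Rescale $E$ to $B_1$. For smooth $g$ with $|g|\le1$, let $v\in W_0^{1,2}(B_1)$ solve $Lv=g$. By Lemma \ref{lem:key} and (A1),
\[
\int zg=\int(fv-F\cdot Dv)\le C\big(\|F\|_{L^2}+\|f\|_{L^1}\big).
\]
Take the supremum over $g$ and scale back.
\end{proof}

\subsection{Proof of Theorem \ref{thm:all}}
In the next two propositions $(\Omega,\phi)$ is a fixed normalized pair and $\Omega'\Subset\Omega''\Subset\Omega$.

\begin{prop}\label{prop:suff}
Suppose that $[D\phi]_{C^\alpha(\Omega'')}\le A$ with $\alpha\in(0,1]$, that $\beta$ is admissible, and that
\[
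0<\gamma<\beta,\qquad 1+\gamma\le(1+\alpha)\Big(1-\frac n{2q}\Big),\qquad\gamma\le(1+\alpha)\Big(1-\frac n{2r}\Big).
\]
Then every solution of \eqref{eq:main} satisfies \eqref{eq:est}, with $C$ depending also on $\alpha$, $\beta$ and $A$.
\end{prop}

\begin{proof}
The hypotheses force $q>n$ and $r>n/2$. Since $L$ is locally uniformly elliptic, $u$ is continuous. We may assume that $p\le1$ and that the three norms on the right of \eqref{eq:est} are at most $1$. Put $a=1/(1+\alpha)$. After decreasing $h_0$, we have $\rho(x,h)\ge ch^a$ for $x\in\Omega'$ and $h\le h_0$.

Let $w_{x,h}$ solve $Lw=0$ in $E(x,h)$ with boundary values $u$. By Corollary \ref{cor:dual} and H\"older's inequality,
\begin{equation}\label{eq:repl}
\fint_{E(x,h)}|u-w_{x,h}|\le C\big(h^{1-a-\frac n{2q}}+h^{1-\frac n{2r}}\big)\le Ch^{a\gamma}.
\end{equation}
Fix $x\in\Omega'$ and $h\le h_0$, and set $t_k=\mu^kh$, $E_k=E(x,t_k)$, $w_k=w_{x,t_k}$. By \eqref{eq:nest}, $E_{k+1}\subset\frac12E_k$. The difference $d_k=w_{k+1}-w_k$ solves the homogeneous equation in $E_{k+1}$. Hence \eqref{eq:repl} and Lemma \ref{lem:CG} give
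\begin{equation}\label{eq:dk}
\sup_{\frac12E_{k+1}}|d_k|+t_k^{a\beta}[d_k]_{C^\beta(\frac12E_{k+1})}\le Ct_k^{a\gamma}.
\end{equation}
Also $|w_k(x)-u(x)|\le C\fint_{E_k}|w_k-u(x)|\to0$. Summing \eqref{eq:dk}, we find $|u(x)-w_{x,h}(x)|\le Ch^{a\gamma}$.

Now let $y\in\Omega'\cap\frac12E(x,h)$. Then $E(y,\mu h)\subset E(x,h)$, so $|w_{y,\mu h}(y)-w_{x,h}(y)|\le Ch^{a\gamma}$ by \eqref{eq:repl} and Lemma \ref{lem:CG}. Combining this with the previous bound at the point $y$, we obtain
\begin{equation}\label{eq:sup}
|u-w_{x,h}|\le Ch^{a\gamma}\quad\text{in }\Omega'\cap\tfrac12E(x,h).
\end{equation}

Take $h=h_0$. By \eqref{eq:repl}, $\|w_0\|_{L^p(E_0)}\le C$, and so $\|w_0\|_{C^\beta(\frac12E_0)}\le C$. In particular $|u|\le C$ in $\Omega'$. Choose $c_1$ so that $B_{c_1t_k^a}(x)\subset\frac12E_k$ for all $k$. If $y\in\Omega'$ and $0<|x-y|<c_1h_0^a$, let $m$ satisfy $c_1t_{m+1}^a\le|x-y|<c_1t_m^a$. Writing $u=(u-w_m)+w_0+\sum_{k<m}d_k$ and using \eqref{eq:dk} and \eqref{eq:sup}, we get
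\[
|u(x)-u(y)|\le Ct_m^{a\gamma}+C|x-y|^\beta\sum_{k\le m}t_k^{a(\gamma-\beta)}\le C|x-y|^\gamma .\qedhere
\]
\end{proof}

\begin{prop}\label{prop:nec}
Suppose that every solution of \eqref{eq:main} satisfies
\[
[u]_{C^\gamma(\Omega'')}\le C_0\big(\|u\|_{L^\infty(\Omega)}+\|F\|_{L^q(\Omega)}+\|f\|_{L^r(\Omega)}\big).
\]
Then there are $c,h_1>0$, depending also on $C_0$, such that for $x\in\Omega'$ and $h\le h_1$,
\begin{equation}\label{eq:nec}
\rho(x,h)^{1+\gamma}\ge ch^{1-\frac n{2q}},\qquad\rho(x,h)^\gamma\ge ch^{1-\frac n{2r}}.
\end{equation}
\end{prop}

\begin{proof}
Let $e$ be a unit vector with $Te=\rho e$. Fix a nonzero radial $\zeta_0\in C_c^\infty(B_1)$, and put
\[
\zeta=\zeta_0\big(T^{-1}(\cdot-x)\big),\qquad F=\rho\,(\partial_e\zeta)\,e .
\]
Then $F$ is supported in $E=E(x,h)$, and by \eqref{eq:mass},
\[
|F|\le C,\qquad|\div F|\le \frac C\rho,\qquad\int F\cdot D\zeta\ge\frac{ch^{n/2}}{\rho},\qquad\E(\zeta)\le Ch^{\frac n2-1}.
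\]

For $v\in C_c^\infty(\Omega)$, testing $L(1-\phi)=-nJ$ with $v^2/(1-\phi)$ gives
\[
\E(v)\ge\int \frac{nJv^2}{1-\phi}\ge c\int v^2 .
\]
So there is a solution $u$ of $Lu=\div F$ in the completion of $C_c^\infty(\Omega)$ with respect to $\E^{1/2}$. It is continuous in $\Omega$, and $\|u\|_{L^2}\le C\E(u)^{1/2}$. Testing with $(\pm u-\max_{\overline E}|u|)^+$ shows that $|u|$ attains its maximum in $\overline E$. Put $H=[u]_{C^\gamma(\Omega'')}$. Averaging over a small ball around a maximum point, we get
\[
\|u\|_{L^\infty}\le\frac{H}{2C_0}+C\E(u)^{1/2}.
\]
The function $u$ solves \eqref{eq:main} both with data $(F,0)$ and with data $(0,\div F)$. Therefore
\begin{equation}\label{eq:H}
H\le C\E(u)^{1/2}+C\min\big\{h^{\frac n{2q}},\ \rho^{-1}h^{\frac n{2r}}\big\}.
\end{equation}

We now bound $\E(u)$ from both sides. First,
\[
\E(u)\ge\frac{(\int F\cdot D\zeta)^2}{\E(\zeta)}\ge ch^{\frac n2+1}\rho^{-2}.
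\]
Second, every line parallel to $e$ meets $E$ in a segment of length at most $2\rho$, and $\div F=\rho\,\partial_{ee}\zeta$ has integral zero on it. Hence
\[
\E(u)=-\int u\div F\le CH\rho^{\gamma-1}h^{n/2}.
\]
The two bounds give $H\ge ch\rho^{-1-\gamma}$, and then $\E(u)\le CH^2\rho^{2\gamma}h^{\frac n2-1}\le CH^2h^\gamma$. For small $h$ the energy term in \eqref{eq:H} can thus be absorbed, and \eqref{eq:nec} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Note that $(1+\alpha_*)(1-\frac n{2q})-1=\alpha_*(1-q_*/q)$. If $0<\gamma<\gamma_*$, apply Proposition \ref{prop:suff} with admissible $\alpha$ and $\beta$ close to $\alpha_*$ and $\beta_*$.

Conversely, suppose that \eqref{eq:est} holds. Taking $F=0$ and $f=0$ gives $\gamma\le\beta_*$. By Proposition \ref{prop:nec}, $\rho(x,h)\ge ch^a$ uniformly over normalized pairs, both for $a=(1-\frac n{2q})/(1+\gamma)$ and for $a=(1-\frac n{2r})/\gamma$. Since $\rho\le Ch^{1/2}$, we have $a\ge1/2$. If $a<1$, then $\alpha=1/a-1$ is admissible. In all cases $1/a\le1+\alpha_*$, and so $\gamma\le\gamma_*$.
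\end{proof}

\section{The equation in dimension two}\label{sec:2d}

\subsection{The best exponent for the potential}
As in \cite{W}, we use the partial Legendre variables $(\xi,\eta)=\mathcal P(x):=(\phi_1(x),x_2)$. The map $\mathcal P$ is a $C^1$ diffeomorphism of $\Omega$ onto its image. The test function below is a fundamental solution of an extremal operator, in the sense of \cite{ASS}. Its construction by sectors follows the example of Piccinini and Spagnolo \cite{PS}.

\begin{prop}\label{prop:plane}
If $n=2$, then $\alpha=1/(\kappa-1)$ is admissible and no larger exponent is.
\end{prop}

\begin{proof}
For $K=1$ this is Pogorelov's estimate. Let $K>1$. Multiplying $\phi$ by a constant, we may assume $\lambda=\tau^2$ and $\Lambda=\tau^{-2}$, where $\tau=K^{-1/4}$. Put $\theta=\arctan\tau$, so that $\kappa\theta=\pi/2$ and $\kappa>2$. In the region $|\eta|\le|\xi|$, the number $Z=|\xi|+i\tau\eta$ satisfies $|\arg Z|\le\theta$.

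\emph{Step 1: a test function.} Define $\Gamma=\Re Z^{2-\kappa}$ for $|\eta|\le|\xi|$, and extend it by $\Gamma(\xi,\eta)=\Gamma(\eta,\xi)$. It is positive and homogeneous of degree $2-\kappa$. For $|\eta|\le|\xi|$,
\[
\Gamma_{\xi\xi}=(\kappa-2)(\kappa-1)\Re Z^{-\kappa}\ge0,\qquad\Gamma_{\eta\eta}=-\tau^2\Gamma_{\xi\xi}.
\]
On $\xi=\eta>0$ both of these vanish. There we also have $\Gamma_\xi=\Gamma_\eta$, because $\cos((\kappa-1)\theta)=\tau\sin((\kappa-1)\theta)$. Hence $\Gamma\in C^2(\R^2\setminus\{0\})$. The expression $j\Gamma_{\xi\xi}+\Gamma_{\eta\eta}$ equals $(j-\tau^2)\Gamma_{\xi\xi}$ for $|\eta|\le|\xi|$, and $(1-j\tau^2)\Gamma_{\eta\eta}$ for $|\xi|\le|\eta|$. Thus
\begin{equation}\label{eq:sub}
j\Gamma_{\xi\xi}+\Gamma_{\eta\eta}\ge0\qquad\text{for all }j\in[\lambda,\Lambda].
\end{equation}

\emph{Step 2: admissibility.} Fix a point of $\Omega'$. After a translation and the subtraction of an affine function, it is the origin, $\phi(0)=0$ and $D\phi(0)=0$. Given a small $h$, rotate so that $T_{0,h}=\operatorname{diag}(\rho,R)$. Then $\rho R$ is comparable to $h$. On $\partial E(0,h)$ we have $\phi\ge ch$, $|x_1|\le\rho$ and $|\phi_2|\le Ch/R\le C\rho$. By convexity,
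\[
ch\le x\cdot D\phi\le C\rho\,(|\phi_1|+|x_2|).
\]
So $|\mathcal P|\ge cR$ on $\partial E(0,h)$, and therefore $\mathcal P^{-1}(B_s)\subset E(0,h)$ for some $s=cR$. In the same way, $ch_0\le x\cdot D\phi\le C|\mathcal P|$ on $\partial E(0,h_0)$. This gives a fixed $\delta>0$ with $B_{2\delta}\subset\mathcal P(E(0,h_0))$.

For $v\in C^2_c(B_{2\delta})$, compute
\[
d(v_\xi\circ\mathcal P)\wedge d\phi_2+dx_1\wedge d(v_\eta\circ\mathcal P)=\big(J\,v_{\xi\xi}\circ\mathcal P+v_{\eta\eta}\circ\mathcal P\big)\,dx_1\wedge dx_2 .
\]
The left side has integral zero, so
\begin{equation}\label{eq:null}
\int\big(J\,v_{\xi\xi}\circ\mathcal P+v_{\eta\eta}\circ\mathcal P\big)\,dx=0.
\end{equation}
Let $t_0=\max_{\partial B_\delta}\Gamma$. Choose a convex $C^2$ function $\Theta$ that vanishes on $(-\infty,t_0]$, is affine on $[3t_0,\infty)$, and has $\Theta''>0$ in between. Let $v$ be $\Theta(\Gamma)$ times a standard cutoff that vanishes in $B_{s/2}$ and equals $1$ outside $B_s$. For small $h$ we have $\Gamma>3t_0$ and $|D^2v|\le Cs^{-\kappa}$ in $B_s$. Outside $B_s$, by \eqref{eq:sub},
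\[
Jv_{\xi\xi}+v_{\eta\eta}\ge\Theta''(\Gamma)\big(J\Gamma_\xi^2+\Gamma_\eta^2\big)\ge0 .
\]
This is at least $c$ on $\{\frac32t_0\le\Gamma\le\frac52t_0\}$. The preimage of that set under $\mathcal P$ contains a disc of radius $c$, since $D\phi$ is uniformly H\"older continuous. So \eqref{eq:null} gives
\[
c\le Cs^{-\kappa}|E(0,h)|\le CR^{-\kappa}h .
\]
Hence $\rho\ge ch/R\ge ch^{1-1/\kappa}$, which is the claim with $1+\alpha=\kappa/(\kappa-1)$.

\emph{Step 3: an extremal potential.} Define $g=\Re Z^\kappa$ for $|\eta|\le|\xi|$, and extend it by $g(\xi,\eta)=-g(\eta,\xi)$. Since $g$ vanishes on the diagonals, it is $C^{1,1}_{loc}$. Off the diagonals, $g_{\xi\xi}$ is comparable to $(|\xi|+|\eta|)^{\kappa-2}$. The ratio $-g_{\eta\eta}/g_{\xi\xi}$ equals $\tau^2$ for $|\eta|<|\xi|$ and $\tau^{-2}$ for $|\xi|<|\eta|$. In particular $g$ is concave in $\eta$, so
\begin{equation}\label{eq:ext}
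\varphi(x_1,x_2):=\sup_\xi\{x_1\xi-g(\xi,x_2)\}
\end{equation}
is convex. It is $C^1$, it is positive and locally $C^{1,1}$ away from the origin, and $\det D^2\varphi=-g_{\eta\eta}/g_{\xi\xi}\in\{\lambda,\Lambda\}$ almost everywhere. Thus $\varphi$ is an Aleksandrov solution of \eqref{eq:det}. Moreover,
\[
\varphi(t^{1-1/\kappa}x_1,t^{1/\kappa}x_2)=t\varphi(x),\qquad\varphi(x_1,0)=c|x_1|^{\kappa/(\kappa-1)}.
\]
By (A2), no exponent larger than $1/(\kappa-1)$ is admissible.
\end{proof}

\subsection{Proof of Theorem \ref{thm:2d}}
We use the following consequence of \cite[Theorem 1.1]{WZ}. If $n=2$, $\phi$ is smooth, and $Lw=0$ in a normalized section, then on each lower section $|Dw|\le C\operatorname{osc}w$. Here $C$ depends only on $\lambda$, $\Lambda$ and the ratio of the heights. By (A1), $\beta=1$ is admissible.

Proposition \ref{prop:suff}, with $\beta=1$ and $\alpha=1/(\kappa-1)$, now gives \eqref{eq:est} in the stated range, endpoint included. Since $\alpha_*=1/(\kappa-1)$ and $q_*=\kappa$, Theorem \ref{thm:all} shows that it fails outside this range.\qed

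\section{The equation in higher dimensions}\label{sec:hd}

\subsection{Proof of Theorem \ref{thm:high}(1)}
In this subsection we track the dependence on $K$.

\emph{Lower bound for $\alpha_*$.} We quantify Caffarelli's argument; compare \cite{FM}. We need the barrier estimate of \cite[Lemma 1]{C1}: if $n\ge3$ and $(\Omega,\phi)$ is normalized, then
\begin{equation}\label{eq:barrier}
|\phi(x)|\le C_n\Lambda^{1/n}\operatorname{dist}(x,\partial\Omega)^{2/n}.
\end{equation}
Comparison with a paraboloid also gives $\max|\phi|\ge\lambda^{1/n}/2$.

Move a point of $\Omega'$ to the origin and subtract the tangent plane there, so that $\phi\ge0$. For small $x\neq0$, put
\[
H=x\cdot D\phi(x)-\phi(x),\qquad s=\frac{H}{x\cdot D\phi(x)}.
\]
Then $S=S(x,2H)\Subset\Omega$, and $S$ is the set where $\psi(z):=\phi(z)-D\phi(x)\cdot z-H$ is negative. We have $\min\psi=-2H$ and $\psi(0)=-H$. Also $-sx\notin S$, because $\phi\ge0$. After $S$ is normalized, the image of the origin is therefore within $2ns$ of the boundary, and the potential there is half of its minimum. By \eqref{eq:barrier}, $\lambda^{1/n}\le C_n\Lambda^{1/n}s^{2/n}$. So $s\ge s_0:=c_nK^{-1/2}$, where we take $c_n\le1/2$.

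This says that $\phi(x)\le(1-s_0)\,x\cdot D\phi(x)$. Integrating along rays gives $\phi(x)\le C|x|^{1/(1-s_0)}$, and hence $\alpha_*\ge s_0$.

\emph{Upper bound for $\alpha_*$.} By (A2) it suffices to give examples, and adding a quadratic in the remaining variables raises the dimension. The potential \eqref{eq:ext} shows in this way that $q_*\ge n\kappa/2$. For the bound $\alpha_*\le C_nK^{-1/2}$ we construct an example in $\R^3$. Below, $c$ and $C$ are absolute constants.

Write $x=(x_1,x')\in\R\times\R^2$. For small $\e>0$ let
\[
a=1-\e,\qquad b=\tfrac14+\tfrac\e2,\qquad k=1/b\in(3,4).
\]
Fix $c_0>0$ so small that $\chi(z)=|z|^k-c_0(1-|z|^2)_+^3$ satisfies $D^2\chi\ge cI$ in the unit disc for all $k\in[3,4]$. With a small absolute constant $\delta$, define
\[
R=\big(x_1^2+|x'|^{2ak}\big)^{1/2},\qquad\sigma=\delta\e|x_1|^{1/a},\qquad\phi=R^{1/a}+\sigma\chi(\sigma^{-b}x').
\]
The last term equals $|x'|^k$ outside the tube $\{|x'|<\sigma^b\}$, and we define it so on $\{x_1=0\}$. The function $\phi$ is $C^1$, it is positive and $C^2$ away from the origin, and $\phi(t^ax_1,t^bx')=t\phi(x)$. Since $a+2b=3/2$, this scaling preserves $\det D^2\phi$. We claim that, away from the origin,
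\begin{equation}\label{eq:ex}
D^2\phi>0,\qquad c\e^2\le\det D^2\phi\le C.
\end{equation}
It suffices to check this on $\{R=1\}$ outside the tube and on $\{|x_1|=1\}$ inside it. On both sets $|D^2\phi|\le C$, which gives the upper bound.

On the first set, $|x_1|\ge\frac12$ or $|x'|\ge\frac12$, so $|x'|^k\ge c\delta\e$. Hence
\[
\det D^2_{x'}|x'|^k\ge|x'|^{2k-4}\ge|x'|^k\ge c\delta\e .
\]
The function $R$ is convex, and $\partial_{11}R^{1/a}=\frac1a\big[(\frac1a-1)x_1^2+1-x_1^2\big]\ge\e$ there. Taking the Schur complement of the $(1,1)$ entry gives $D^2\phi>0$ and $\det D^2\phi\ge c\delta\e^2$.

On the second set $\sigma=\delta\e$, and for $\xi=(\xi_1,\xi')$,
\begin{align*}
D^2R^{1/a}(\xi,\xi)&\ge c\e(DR\cdot\xi)^2\ge c\e\xi_1^2-C\e|\xi'|^2,\\
D^2\big[\sigma\chi(\sigma^{-b}x')\big](\xi,\xi)&\ge c\sigma^{1-2b}|\xi'|^2-C\sigma^{1-b}|\xi_1||\xi'|-C\sigma\xi_1^2\ge c\sigma^{1/2}|\xi'|^2-C\sigma\xi_1^2 .
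\end{align*}
Fix $\delta$ small, and then let $\e$ be small. We obtain $D^2\phi\ge c\operatorname{diag}(\e,\e^{1/2},\e^{1/2})$, which proves \eqref{eq:ex}.

Thus $\phi$ is a convex Aleksandrov solution with ratio at most $C\e^{-2}$, and $\phi(x_1,0)$ is a positive multiple of $|x_1|^{1/(1-\e)}$. Taking $\e=CK^{-1/2}$ gives $\alpha_*\le CK^{-1/2}$ for large $K$. For bounded $K$ this follows from $\alpha_*\le1$.\qed

\subsection{Proof of Theorem \ref{thm:high}(2)}\label{sec:3d}
The following lemma is valid in every dimension. Recall the quantity $Q$ from \eqref{eq:Q}.

\begin{lem}\label{lem:W22}
Let $\phi$ be a smooth rescaled potential, and let $Lw=0$ in $B_1$. There are $c>0$ and an affine function $\ell$ such that
\[
\int_{B_c}Q(w)\le C\sup_{B_1}w^2,\qquad\sup_{B_c}|w-\ell|^2\le C\int_{B_{1/2}}Q(w).
\]
\end{lem}

\begin{proof}
We first show that
\begin{equation}\label{eq:H1}
\|Dw\|_{L^2(B_{1/2})}\le C\sup_{B_1}|w|.
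\end{equation}
Given $F\in C_c^\infty(B_{1/2};\R^n)$, let $z\in W^{1,2}_0(B_1)$ solve $Lz=\div F$. By Corollary \ref{cor:dual} and Lemma \ref{lem:CG}, $|z|\le C\|F\|_{L^2}$ on $B_{4/5}\setminus B_{3/5}$. Let $\eta\in C_c^\infty(B_{3/4})$ equal $1$ on $B_{2/3}$. Testing the equation for $z$ with $\eta w$, and that for $w$ with $\eta z$, gives
\[
\int F\cdot Dw=\int\Phi(wDz-zDw)\cdot D\eta .
\]
By Caccioppoli's inequality and \eqref{eq:mass}, the right side is at most $C\|F\|_{L^2}\sup|w|$. This proves \eqref{eq:H1}.

Let $\psi(y)=\sup_{x\in B_1}(x\cdot y-\phi(x))$. Then $0\le\psi\le|y|$ and $|D\psi|\le1$. By \eqref{eq:hat}, $\psi\ge2t_0$ on $D\phi(\partial B_{1/2})$ for some fixed $t_0>0$. So for $0<t\le t_0$, the set $U_t=\{\psi<t\}$ is a smooth convex domain with closure in $D\phi(B_{1/2})$. For a smooth divergence free field $W$ on $\overline U_t$, identity \eqref{eq:bochner} with $\omega=t-\psi$ gives
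\begin{equation}\label{eq:reilly}
\int_{U_t}\Big[(t-\psi)\tr(DW)^2+D^2\psi(W,W)\Big]dy=\int_{\partial U_t}(W\cdot\nu)^2|D\psi| .
\end{equation}
The field $V=Dw$ is divergence free in $y$. Take $W=V$, integrate over $t\in(t_0/2,t_0)$, and use the coarea formula. This gives
\[
\int_{U_{t_0/4}}Q(w)\,dy\le C\int_{U_{t_0}}|V|^2\,dy .
\]
Since $dy=J\,dx$ and $D\phi(B_c)\subset U_{t_0/4}$, the first assertion follows from \eqref{eq:H1}.

For the second, put $U=U_{t_0}$ and $I=\int_{B_{1/2}}Q(w)\,dx$. Solve $\Delta\zeta=0$ in $U$ with $\partial_\nu\zeta=V\cdot\nu$ on $\partial U$, and let $W=D\zeta$. The field $D^2\psi\,V=D_y(w\circ D\psi)$ is a gradient, while $W-V$ is divergence free and tangent to $\partial U$. Hence $\int_UD^2\psi(V,W-V)=0$. Subtracting \eqref{eq:reilly} for $W$ from \eqref{eq:reilly} for $V$, we obtain
\[
\int_U(t_0-\psi)|D^2\zeta|^2+\int_UD^2\psi(W-V,W-V)=\int_U(t_0-\psi)Q(w)\le CI .
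\]
As $\zeta$ is harmonic and $B_{t_0/2}\subset U_{t_0/2}$, we have $|W-W(0)|\le CI^{1/2}$ on $B_{t_0/4}$. Choose $c'>0$ with $D\phi(B_{c'})\subset B_{t_0/4}$. Since $|W-V|^2\le\Delta\phi\cdot D^2\psi(W-V,W-V)$, the Cauchy-Schwarz inequality and \eqref{eq:mass} give
\[
\int_{B_{c'}}|Dw-W(0)|\,dx\le CI^{1/2}.
\]
By the Poincar\'e inequality, $\|w-\ell\|_{L^1(B_{c'})}\le CI^{1/2}$ for an affine function $\ell$. Finally, $L(w-\ell)=0$, so Lemma \ref{lem:CG} applies.
\end{proof}

Now let $n=3$, $Lw=0$ and $|w|\le1$ in $\Omega$. By (A1) we may assume that $\phi$ is smooth. The first part of Lemma \ref{lem:W22} and a covering give $\int_{\Omega''}Q(w)\le C$ for $\Omega'\Subset\Omega''\Subset\Omega$. Rescaling $E(x,h)$ to $B_1$ multiplies $Q$ by $\hat h^2$ and volumes by $\hat h^{-3/2}$. By the second part, for $x\in\Omega'$ and small $h$ there is an affine function $\ell$ with
\[
|w-\ell|\le Ch^{1/4}\quad\text{in }x+TB_c\supset B_{ch}(x).
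\]
Campanato's characterization of H\"older spaces gives $[w]_{C^{1/4}(\Omega')}\le C$.\qed

\subsection{Proof of Theorem \ref{thm:high}(3)}
Let $\varphi$ be the potential \eqref{eq:ext} with ratio $K_0>1$, and let $\kappa=\kappa(K_0)$. Put
\[
\phi^0=\varphi(x_1,x_2)+\tfrac12x_3^2\quad(n=3),\qquad
\phi^0=\varphi(x_1,x_2)+\varphi(x_4,x_3)+\tfrac12\sum_{i>4}x_i^2\quad(n\ge4).
\]
Then $\phi^0(A_tx)=t\phi^0(x)$ for a matrix $A_t=\operatorname{diag}(t^{a_1},\dots,t^{a_n})$ of determinant $t^{n/2}$. Here $a_1=1-1/\kappa$ and $a_2=1/\kappa$, while $a_3=1/2$ if $n=3$ and $a_3=1/\kappa$ if $n\ge4$. Let $K=2K_0$ if $n=3$, and $K=2K_0^2$ if $n\ge4$. We show that every $\beta$ admissible for $K$ satisfies
\begin{equation}\label{eq:beta}
a_1\beta\le a_2+a_3 .
\end{equation}
Since $\kappa\sim\frac\pi2K_0^{1/4}$ as $K_0\to\infty$, this proves the assertion.

Choose a ball $B$ near whose closure each copy of $\varphi$ is smooth with constant density. The entry $(\Phi^0)^{23}$ vanishes. Pick $\chi\in C_c^\infty(B)$ such that $(D^2\phi^0)^{-1}D^2\chi\,(D^2\phi^0)^{-1}$ has a nonzero $(2,3)$ entry at the center of $B$. For a small fixed $\delta>0$, the cofactor matrix $\tilde\Phi$ of $D^2(\phi^0+\delta\chi)$ then satisfies
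\begin{equation}\label{eq:nonzero}
\tilde\Phi^{23}\not\equiv0\quad\text{in }B.
\end{equation}

For large $t$, use (A2) to replace $\varphi$ by a smooth approximation on $\{\varphi<8t\}$. This gives potentials $\phi_t$ of the same product form, with $\sup|\phi_t-\phi^0|\to0$ and $\phi_t\to\phi^0$ in $C^2(\overline B)$. If $\delta$ is small, $\tilde\phi_t=\phi_t+\delta\chi$ is convex and has ratio at most $K$. Let $\Phi_t$ and $\tilde\Phi_t$ be the two cofactor matrices. In $\Omega_t=\{\tilde\phi_t<t\}$, let $w_t$ solve $\div(\tilde\Phi_tDw_t)=0$ with boundary values $x_2x_3$.

Since $\Phi_t^{23}=0$, the function $z_t=w_t-x_2x_3$ satisfies
\[
\div(\tilde\Phi_tDz_t)=-\div\big((\tilde\Phi_t-\Phi_t)D(x_2x_3)\big),\qquad z_t=0\ \text{ on }\partial\Omega_t .
\]
The field on the right is bounded and supported in $B$, where $\tilde\Phi_t$ is uniformly elliptic. So the energies $\E(z_t)$ are bounded. The Sobolev inequality of Tian and Wang \cite{TW} states that, for $n\ge3$,
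\[
\|z\|_{L^{2n/(n-2)}}\le C\E(z)^{1/2}
\]
for $z$ vanishing on the boundary of an interior section. By affine invariance, $C$ depends only on $n$ and the determinant bounds. Extend $z_t$ by zero. Along a subsequence, $z_t\rightharpoonup z$ in $L^{2n/(n-2)}(\R^n)$ and in $W^{1,2}(B)$.

The domains $A_t^{-1}\Omega_t$ lie between $\{\phi^0<1/2\}$ and $\{\phi^0<2\}$, and $|w_t|\le Ct^{a_2+a_3}$. If $\beta$ is admissible, rescaling gives
\[
|z_t(x+se_1)-z_t(x)|=|w_t(x+se_1)-w_t(x)|\le Ct^{a_2+a_3-a_1\beta}|s|^\beta
\]
for $x$ and $s$ in bounded sets and $t$ large. If \eqref{eq:beta} failed, $z$ would be independent of $x_1$, and hence zero. Passing to the limit in the equation for $w_t$ in $B$ would then give $2\tilde\Phi^{23}=\div(\tilde\Phi D(x_2x_3))=0$. This contradicts \eqref{eq:nonzero}.\qed

\begin{thebibliography}{CGLWZ}

\bibitem[ASS]{ASS} S. N. Armstrong, B. Sirakov and C. K. Smart, Fundamental solutions of homogeneous fully nonlinear elliptic equations, \emph{Comm. Pure Appl. Math.} 64 (2011), 737--777.

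\bibitem[C1]{C1} L. A. Caffarelli, A localization property of viscosity solutions to the Monge-Amp\`ere equation and their strict convexity, \emph{Ann. of Math.} 131 (1990), 129--134.

\bibitem[C2]{C2} L. A. Caffarelli, Interior $W^{2,p}$ estimates for solutions of the Monge-Amp\`ere equation, \emph{Ann. of Math.} 131 (1990), 135--150.

\bibitem[C3]{C3} L. A. Caffarelli, Some regularity properties of solutions of Monge Amp\`ere equation, \emph{Comm. Pure Appl. Math.} 44 (1991), 965--969.

\bibitem[CG]{CG} L. A. Caffarelli and C. E. Guti\'errez, Properties of the solutions of the linearized Monge-Amp\`ere equation, \emph{Amer. J. Math.} 119 (1997), 423--465.

\bibitem[CGLWZ]{CGLWZ} G. Cui, C. Gu, N. Q. Le, L. Wang and B. Zhou, Global H\"older estimates for linearized Monge-Amp\`ere equations in divergence form with applications to dual semigeostrophic equations and periodic homogenization, arXiv:2610.02071.

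\bibitem[CWZ]{CWZ} G. Cui, L. Wang and B. Zhou, Local potential and H\"older estimates for the linearized Monge-Amp\`ere equation, arXiv:2511.03426.

\bibitem[Fi]{Fi} A. Figalli, \emph{The Monge-Amp\`ere equation and its applications}, European Mathematical Society, 2017.

\bibitem[FM]{FM} L. Forzani and D. Maldonado, Properties of the solutions to the Monge-Amp\`ere equation, \emph{Nonlinear Anal.} 57 (2004), 815--829.

\bibitem[GL]{GL} C. Gu and N. Q. Le, A Green's function approach to linearized Monge-Amp\`ere equations in divergence form and application to singular Abreu type equations, arXiv:2511.15621.

\bibitem[HL]{HL} Q. Han and F. Lin, \emph{Elliptic partial differential equations}, 2nd ed., Courant Lecture Notes 1, 2011.

\bibitem[KM]{KM} A. V. Kolesnikov and E. Milman, Poincar\'e and Brunn-Minkowski inequalities on the boundary of weighted Riemannian manifolds, \emph{Amer. J. Math.} 140 (2018), 1147--1185.

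\bibitem[Le1]{Le} N. Q. Le, H\"older regularity of the 2D dual semigeostrophic equations via analysis of linearized Monge-Amp\`ere equations, \emph{Comm. Math. Phys.} 360 (2018), 271--305.

\bibitem[Le2]{LeBook} N. Q. Le, \emph{Analysis of Monge-Amp\`ere equations}, Graduate Studies in Mathematics 240, American Mathematical Society, 2024.

\bibitem[Lo]{Lo} G. Loeper, On the regularity of the polar factorization for time dependent maps, \emph{Calc. Var. Partial Differential Equations} 22 (2005), 343--374.

\bibitem[LYYZ]{LYYZ} X. Lu, J. Yan, B. Yu and Y. Zhou, Sharp Hessian integrability for the planar Monge-Amp\`ere equation, arXiv:2610.21956.

\bibitem[PS]{PS} L. C. Piccinini and S. Spagnolo, On the H\"older continuity of solutions of second order elliptic equations in two variables, \emph{Ann. Scuola Norm. Sup. Pisa} 26 (1972), 391--402.

\bibitem[SvH]{SvH} Y. Shenfeld and R. van Handel, The extremals of Minkowski's quadratic inequality, \emph{Duke Math. J.} 171 (2022), 957--1027.

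\bibitem[TW]{TW} G. Tian and X.-J. Wang, A class of Sobolev type inequalities, \emph{Methods Appl. Anal.} 15 (2008), 263--276.

\bibitem[W]{W} L. Wang, Interior H\"older regularity of the linearized Monge-Amp\`ere equation, arXiv:2405.13297.

\bibitem[WZ]{WZ} L. Wang and B. Zhou, Interior $C^{1,\alpha}$ estimates for the linearized Monge-Amp\`ere equation in two dimensions, arXiv:2608.22180.

\bibitem[XJW]{XJW} X.-J. Wang, Some counterexamples to the regularity of Monge-Amp\`ere equations, \emph{Proc. Amer. Math. Soc.} 123 (1995), 841--845.

\end{thebibliography}

\end{document}
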